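\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\cod}{codim}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}

\theoremstyle{plain}
\newtheorem*{teo*}{Theorem}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[teo]{Definition}
\newtheorem{ex}[teo]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[teo]{Remark}
\numberwithin{equation}{section}

\title{The non-Lefschetz locus of forms of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13E10, 13C40, 14M10 (primary); 13H10, 14M12, 14J60 (secondary)}
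\keywords{Lefschetz properties, complete intersections, uniform position, rank 2 vector bundles}

\begin{document}

\begin{abstract}
The \emph{non-Lefschetz locus of forms of degree $d$} of a graded Artinian algebra $A$ consists of the forms $g$ of degree $d$ for which some map $\times g:[A]_i\to[A]_{i+d}$ is neither injective nor surjective. For a general complete intersection of height $3$, it was known to have the expected codimension when $d=1$ and $d=2$. We prove this for every $d$.

We then consider general complete intersections of type $(d_1,\dots,d_n)$. For every $d$ we obtain the expected codimension once the three largest degrees exceed an explicit linear bound in $d,d_1,\dots,d_{n-3}$, provided $(d_1,\dots,d_{n-3})$ is not $(2)$, $(3)$ or $(2,2)$. For $d=1$ this gives new cases of a conjecture of Boij, Migliore, Mir\'o-Roig and Nagel in every height $n\geq5$. Finally, we prove Marangone's conjecture on the non-Lefschetz conics of general semistable rank $2$ bundles on $\PP^2$.
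\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $R=\kk[x_1,\dots,x_n]$, with $\kk$ algebraically closed of characteristic zero. A graded Artinian algebra $A=R/I$ has the \emph{Weak Lefschetz Property (WLP)} if, for some linear form $\ell$, all the maps $\times\ell:[A]_i\to[A]_{i+1}$ have maximum rank. It has the \emph{Strong Lefschetz Property (SLP)} if all the powers of some $\ell$ behave in this way. By Stanley \cite{St} and Watanabe \cite{Wa}, monomial complete intersections have the SLP, and hence so do general ones. On a general complete intersection, then, the forms of degree $d$ that fail to give maximum rank form a proper subscheme $\C_{A,d}\subset\PP([R]_d)$. We study its size.

Suppose $A$ is Gorenstein with the WLP and has Hilbert function $(h_0,\dots,h_e)$. For $1\leq d\leq e$ put
\begin{equation}\label{delta}
m=\Big\lfloor\frac{e-d}{2}\Big\rfloor,\qquad \delta=h_{m+d}-h_m+1.
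\end{equation}
The scheme $\C_{A,d}$ is cut out by the maximal minors of an $h_{m+d}\times h_m$ matrix, and it contains $\PP([I]_d)$. Its \emph{expected codimension} is therefore $\min\{\delta,h_d\}$.

For $d=1$, Boij--Migliore--Mir\'o-Roig--Nagel \cite[Conjecture 4.3]{BMMN} conjectured that a general complete intersection attains this value. They proved it for $n\leq4$, and also when one generator has large degree compared with the sum of the other degrees. Marangone \cite[Theorem 6.1]{Ma} proved the corresponding statement for $d=2$ and $n=3$. Our first result removes the restriction on $d$ from her theorem. Types $(d_1,\dots,d_n)$ are always ordered so that $2\leq d_1\leq\dots\leq d_n$.

\begin{teo*}[\ref{height3}]
Let $A$ be a general complete intersection of type $(d_1,d_2,d_3)$, let $1\leq d\leq e$, and put $\tau=(d+d_1+d_2+d_3)/2$. Then $\C_{A,d}$ has the expected codimension and degree, and
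$$\cod\C_{A,d}=\begin{cases}1&\text{if }\tau\notin\mathbb Z;\\ 1+\max\big\{0,\min\{d,\ d_1,\ \tau-d,\ \tau-d_3\}\big\}&\text{if }\tau\in\mathbb Z.\end{cases}$$
\end{teo*}

Our second result allows any number of variables.

\begin{teo*}[\ref{heightn}]
Let $A$ be a general complete intersection of type $(d_1,\dots,d_n)$, $n\geq3$, let $1\leq d\leq e$, and put $\sigma=\sum_{i\leq n-3}(d_i-1)$. Then $\C_{A,d}$ has the expected codimension in each of the following cases:
\begin{enumerate}
\item[(a)] $d_n\geq\sum_{i<n}(d_i-1)$;
\item[(b)] $\sigma\notin\{1,2\}$ and $d_n-d_{n-1}\geq\sigma+d-2$;
\item[(c)] $\sigma\notin\{1,2\}$ and $d_{n-2}+d_{n-1}-d_n\geq2\sigma+3d$.
\end{enumerate}
In particular, this holds whenever $\sigma\notin\{1,2\}$ and $d_{n-2}\geq3\sigma+4d$.
\end{teo*}

The condition $\sigma\notin\{1,2\}$ is automatic for $n\geq6$. One would like to have the conclusion for all types and all $d$. We prove this only for $n=3$. For $n\geq4$ our arguments do not reach, for example, generators of equal degrees, and the conjecture of \cite{BMMN} is not settled in full.

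The sections are arranged as follows. In \textbf{\S 2} we define $\C_{A,d}$ and reduce its study to one degree.

In \textbf{\S 3} we treat height $3$, including the general Gorenstein algebras whose g-vector is of decreasing type. The plan of specializing to a quotient of the coordinate ring of points in uniform position, and then using Diesel's irreducibility theorem, is taken from \cite{BMMN} and \cite{Ma}. For $d\leq2$ the relevant multiplication map can be read off from the points alone. For larger $d$ it also depends on the choice of the Gorenstein quotient, which amounts to attaching a weight to each point. The new step is to let these weights vary.

In \textbf{\S 4} we treat arbitrary height, where no irreducibility theorem of this kind is available. A tangent space computation, modelled on the Petri map of Brill--Noether theory \cite{ACGH}, shows that a component of excessive dimension produces three nonzero elements $g,a,b\in A$ with $ga=gb=ab=0$. We show that such a triple forces $g$ to factor or to vanish on many points, and we conclude by induction on $\deg g$.

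In \textbf{\S 5} we use weighted points once more to prove the conjecture stated in \cite[\S 5.1]{Ma}.

\begin{teo*}[\ref{bundles}]
Let $\E$ be a rank $2$ bundle on $\PP^2$ with $c_1(\E)=0$. The non-Lefschetz locus of conics of $\HH^1_*(\PP^2,\E)$ has codimension $3$ if $\E$ is a general stable bundle with $c_2(\E)\geq3$, and codimension $2$ if $\E$ is a general strictly semistable bundle with $c_2(\E)\geq2$.
\end{teo*}

\section{The non-Lefschetz locus of forms of degree $d$}

The following definition is that of \cite{BMMN} for $d=1$ and of \cite{Ma} for $d=2$.

\begin{df}
Let $M$ be a graded $R$-module of finite length. Let $\Phi_i$ be the matrix of $\times g:[M]_i\to[M]_{i+d}$ for the generic form $g$ of degree $d$, so that its entries are linear forms on $[R]_d$. The subscheme $\C_{M,d,i}\subseteq\PP([R]_d)$ is defined by the ideal of maximal minors of $\Phi_i$. The \emph{non-Lefschetz locus of forms of degree $d$} is the subscheme $\C_{M,d}$ defined by $\bigcap_iI(\C_{M,d,i})$.
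\end{df}

We measure codimensions on affine cones, so that the empty scheme has codimension $\dim[R]_d$. The next statement adapts \cite[\S 2]{BMMN} and \cite[\S 2]{Ma}.

\begin{prop}\label{middle}
Let $A=R/I$ be Artinian Gorenstein with the WLP, and let $m,\delta$ be as in \eqref{delta}. Then $\C_{A,d}=\C_{A,d,m}$ as schemes, and $\cod\C_{A,d}\leq\min\{\delta,h_d\}$. If $\cod\C_{A,d}=\delta<\dim[R]_d$, then $\C_{A,d}$ is arithmetically Cohen--Macaulay of the expected degree $\binom{h_{m+d}}{h_m-1}$.
\end{prop}

\begin{proof}
The Hilbert function is symmetric and unimodal, so $h_i\leq h_{i+d}$ for $i\leq m$. Let $i<m$, and let $L$ and $L'$ be the matrices of a Lefschetz element acting on $[A]_i$ and on $[A]_{i+d}$. Then $L$ is injective and $\Phi_{i+1}L=L'\Phi_i$. In a suitable basis, $\Phi_{i+1}L$ consists of $h_i$ columns of $\Phi_{i+1}$. By Laplace expansion, the maximal minors of $\Phi_{i+1}$ lie in the ideal of $h_i\times h_i$ minors of $L'\Phi_i$. By the Cauchy--Binet formula this ideal lies in $I(\C_{A,d,i})$. Hence $I(\C_{A,d,m})\subseteq I(\C_{A,d,i})$ for all $i\leq m$. The same holds for $i>m$, because $\Phi_i$ is the transpose of $\Phi_{e-d-i}$ in dual bases.

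The bound $h_d$ holds because the forms in $[I]_d$ act as zero. The bound $\delta$ and the last assertion are the standard properties of ideals of maximal minors \cite{EN}.
\end{proof}

\begin{rmk}\label{semi}
In a family of algebras with constant Hilbert function, both the WLP and the inequality $\cod\C_{A,d,m}\geq\min\{\delta,h_d\}$ are open conditions. For an irreducible family it is thus enough to check each of them on one member. For complete intersections of a given type these open sets are defined over $\mathbb Q$, so we may work over $\mathbb C$.

If $e-d$ is even, then $\delta=1$, and the SLP already gives the expected codimension. If $e-d$ is odd, then $e=2m+1+d$ and $\delta=h_{m+1}-h_m+1$.
\end{rmk}

We now recall some facts about points.

\begin{df}
Let $Z$ be a finite set. A subspace $U\subseteq\kk^Z$ is \emph{uniform} if for every $P\subseteq Z$ the projection $U\to\kk^P$ has rank $\min\{\dim U,|P|\}$.
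\end{df}

These are the MDS codes of coding theory. A nonzero vector in a uniform subspace $U$ has at most $\dim U-1$ zero coordinates, and the orthogonal complement $U^\perp$ is again uniform.

Given a finite set $Z\subset\PP^{n-1}$, fix coordinates for its points and let $V_i\subseteq\kk^Z$ be the image of $[R]_i$ under evaluation. Its dimension $h_Z(i)$ is the Hilbert function of $Z$. The set $Z$ has the \emph{Uniform Position Property (UPP)} if and only if every $V_i$ is uniform.

Let $\Gamma\subset\PP^{n-1}$ be cut out by general forms of degrees $d_1,\dots,d_{n-1}$, and put
$$N=\sum_{i<n}(d_i-1)-1.$$
As a general hypersurface section of an integral curve, $\Gamma$ is reduced and has the UPP \cite{Ha}. The Cayley--Bacharach theorem \cite{EGH} gives
\begin{equation}\label{CB}
h_\Gamma(i)+h_\Gamma(N-i)=|\Gamma|\qquad\text{for all }i.
\end{equation}
It also gives nonzero scalars $\gamma_p$ such that $\sum_{p\in\Gamma}\gamma_pG(p)=0$ for all $G\in[R]_N$.

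\section{General complete intersections of height $3$}

\subsection{Points with general weights}

\begin{lemma}\label{weights}
Let $U,V,W\subseteq\kk^Z$ be uniform subspaces of positive dimensions $u,v,w$, with $u\leq v$. Let $c\in(\kk^*)^Z$ be general. Then the set of $g\in W$ for which some $0\neq a\in U$ satisfies
\begin{equation}\label{pairing}
\sum_{p\in Z}c_p\,g_p\,a_p\,b_p=0\qquad\text{for all }b\in V
\end{equation}
has codimension at least $\min\{v-u+1,w\}$ in $W$.
\end{lemma}

\begin{proof}
Put $r=|Z|$, and let $Y\subseteq(\kk^*)^Z\times\PP(W)\times\PP(U)$ be the set of triples $(c,[g],[a])$ satisfying \eqref{pairing}. Stratify $Y$ by the sets $P$ and $Q$ of zero coordinates of $g$ and of $a$. By uniformity, the pairs $([g],[a])$ with given $P$ and $Q$ depend on at most $w+u-2-|P|-|Q|$ parameters.

For a fixed pair, \eqref{pairing} is a linear system in $c$. Its rank is that of the projection of $V$ to the coordinates outside $P\cup Q$, namely $\min\{v,r-|P\cup Q|\}$. Since $v\leq r$,
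$$|P|+|Q|+\min\{v,\ r-|P\cup Q|\}\geq v.$$
Every stratum therefore has dimension at most $r+w+u-2-v$. So the fiber of $Y$ over a general $c$ has dimension at most $(w-1)-(v-u+1)$, and it is empty if this number is negative.
\end{proof}

For $Z\subset\PP^{n-1}$ and $c\in(\kk^*)^Z$, let $A_c$ be the Gorenstein quotient of $R$ of socle degree $e$ defined by the functional
$$\varphi_c:[R]_e\to\kk,\qquad \varphi_c(G)=\sum_{p\in Z}c_pG(p).$$
Thus a form $a$ of degree $i$ is zero in $A_c$ exactly when $\varphi_c(a\,[R]_{e-i})=0$.

\begin{prop}\label{points}
Assume that $Z$ has the UPP and that $h_Z(\lceil e/2\rceil)=|Z|$. Then $[A_c]_i=V_i$ for all $i\leq e/2$. For $1\leq d\leq e$ and general $c$ we have $\cod\C_{A_c,d,m}\geq\min\{\delta,h_d\}$.
\end{prop}

\begin{proof}
If $i\leq e/2$, then $V_{e-i}=\kk^Z$, which gives the first assertion. Put $m'=e-d-m$. Then $m\leq m'\leq e/2$ and $h_{m+d}=h_{m'}$. A form $g$ of degree $d$ kills $a\in[A_c]_m=V_m$ if and only if $\varphi_c(gab)=0$ for all $b\in V_{m'}$. Apply Lemma \ref{weights} with $U=V_m$, $V=V_{m'}$ and $W=V_d$, and note that $\dim V_d\geq h_d$.
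\end{proof}

\subsection{Gorenstein algebras and complete intersections}

Let $h=(1,3,h_2,\dots,h_e)$ be the Hilbert function of a Gorenstein algebra. Its \emph{g-vector} is the sequence of differences $h_j-h_{j-1}$ for $0\leq j\leq e/2$. It is of \emph{decreasing type} if it starts as $1,2,3,\dots$, then possibly stays constant, and from then on decreases strictly as long as it is positive. We use two known results.
\begin{itemize}
\item The Gorenstein quotients of $\kk[x_1,x_2,x_3]$ with Hilbert function $h$ form an irreducible family \cite{Di}.
\item A sequence of decreasing type is the first difference of the Hilbert function of a set of points in $\PP^2$ with the UPP \cite{MR}.
\end{itemize}

The cases $d=1$ and $d=2$ of the next theorem are in \cite{BMMN} and \cite[\S 8]{Ma}.

\begin{teo}\label{gorenstein}
Let $A$ be a general Gorenstein algebra of height $3$ with Hilbert function $h$, and assume that the g-vector is of decreasing type. Then $\C_{A,d}$ has the expected codimension for every $1\leq d\leq e$.
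\end{teo}

\begin{proof}
Choose $Z\subset\PP^2$ with the UPP such that $h_Z(i)=h_i$ for $i\leq e/2$ and $|Z|=h_{\lfloor e/2\rfloor}$. By Proposition \ref{points} and symmetry, each $A_c$ has Hilbert function $h$. Let $\ell$ be a linear form with no zero on $Z$. If $2i+1\leq e$, then $V_{e-i-1}=\kk^Z$, so $\ell$ is injective on $[A_c]_i$. By duality, $A_c$ has the WLP. Now apply Proposition \ref{points}, Remark \ref{semi} and Proposition \ref{middle}.
\end{proof}

\begin{teo}\label{height3}
Let $A$ be a general complete intersection of type $(d_1,d_2,d_3)$, let $1\leq d\leq e$, and put $\tau=(d+d_1+d_2+d_3)/2$. Then
$$\cod\C_{A,d}=\delta=\begin{cases}1&\text{if }\tau\notin\mathbb Z;\\ 1+\max\big\{0,\min\{d,\ d_1,\ \tau-d,\ \tau-d_3\}\big\}&\text{if }\tau\in\mathbb Z.\end{cases}$$
When nonempty, $\C_{A,d}$ is arithmetically Cohen--Macaulay of degree $\binom{h_{m+d}}{h_m-1}$.
\end{teo}

\begin{proof}
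Let $0\leq j\leq e/2$ and $u=j+1$, so that $u<d_1+d_3$. Writing $x_+=\max\{x,0\}$, the Koszul resolution gives
\begin{equation}\label{gvector}
\begin{aligned}
h_j-h_{j-1}&=u-\sum_{i=1}^3(u-d_i)_++(u-d_1-d_2)_+\\
&=\big(\min\{u,\ d_1,\ d_1+d_2-u,\ d_1+d_2+d_3-2u\}\big)_+ .
\end{aligned}
\end{equation}
So the g-vector is of decreasing type. Among Gorenstein ideals with Hilbert function $h$, containing a regular sequence of type $(d_1,d_2,d_3)$ is an open condition. An ideal that contains such a sequence is generated by it, since the Hilbert functions agree. The complete intersections are therefore dense in the family, and Theorem \ref{gorenstein} gives $\cod\C_{A,d}=\min\{\delta,h_d\}$.

If $\tau\notin\mathbb Z$, then $e-d$ is even and $\delta=1$. If $\tau\in\mathbb Z$, take $j=m+1$ in \eqref{gvector}. Then $u=\tau-d$, and we obtain the stated value of $\delta$.

It remains to see that $\delta\leq h_d$, which is clear if $\delta=1$. If $\delta>1$, then $h_0<h_1<\dots<h_{m+1}$ by \eqref{gvector}. For $d\leq m+1$ this gives $h_d\geq d+1\geq\delta$. For $d>m+1$ we have $d=e-2m-1\leq e-(m+1)$, so $h_d\geq h_{m+1}\geq\delta$. The last assertion follows from Proposition \ref{middle}.
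\end{proof}

\begin{ex}
For $d=2$ the formula returns the values $1$, $2$, $3$ of \cite[Theorem 6.1]{Ma}. For three general cubics the Hilbert function is $(1,3,6,7,6,3,1)$, and the non-Lefschetz cubics form a scheme of codimension $4$ and degree $15$ in $\PP^9$.
\end{ex}

\section{General complete intersections of height $n$}

\begin{teo}\label{heightn}
Let $A$ be a general complete intersection of type $(d_1,\dots,d_n)$, $n\geq3$, let $1\leq d\leq e$, and put $\sigma=\sum_{i\leq n-3}(d_i-1)$. Then $\cod\C_{A,d}=\min\{\delta,h_d\}$ in each of the following cases:
\begin{enumerate}
\item[(a)] $d_n\geq\sum_{i<n}(d_i-1)$;
\item[(b)] $\sigma\notin\{1,2\}$ and $d_n-d_{n-1}\geq\sigma+d-2$;
\item[(c)] $\sigma\notin\{1,2\}$ and $d_{n-2}+d_{n-1}-d_n\geq2\sigma+3d$.
\end{enumerate}
In particular, this holds whenever $\sigma\notin\{1,2\}$ and $d_{n-2}\geq3\sigma+4d$.
\end{teo}

Case (a) will follow from \S 3. We first prepare the proof of (b) and (c).

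\subsection{Null triples}

Assume $\sigma\notin\{1,2\}$ and $\kk=\mathbb C$. Let $X\subseteq\PP^{n-1}$ be a very general complete intersection surface of type $(d_1,\dots,d_{n-3})$, with $X=\PP^2$ if $n=3$. The assumption on $\sigma$ excludes exactly the types $(2)$, $(3)$ and $(2,2)$. For all other types the Noether--Lefschetz theorem \cite{De} says that $\Pic X$ is generated by $\OO_X(1)$. Since $X$ is projectively normal, its homogeneous coordinate ring $S$ is then a unique factorization domain.

Write
$$\alpha=\sigma-3,\qquad \Delta=\deg X,\qquad H(i)=\dim[S]_i,\qquad (p_1,p_2,p_3)=(d_{n-2},d_{n-1},d_n),$$
so that $\omega_X=\OO_X(\alpha)$. Let $F=(F_1,F_2,F_3)$ be general forms in $S$ of degrees $p_1,p_2,p_3$. From now on $I$ denotes the ideal of $S$ that they generate. Put
$$A=S/I,\qquad B=S/(F_1,F_2).$$
Then $B$ is the coordinate ring of a set of points $\Gamma$ as in \S 2, and
$$N=\alpha+p_1+p_2,\qquad e=N+p_3.$$
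By the UPP, a nonzero element of $[B]_i$ vanishes on at most $h_\Gamma(i)-1$ points of $\Gamma$. Together with \eqref{CB}, this shows:
\begin{equation}\label{domain}
\text{if }u,v\in B\text{ are nonzero forms and }\deg u+\deg v\leq N,\text{ then }uv\neq0.
\end{equation}
For $s\in S^3$ we write $s\cdot F=\sum s_iF_i$, and $s\times F$ for the cross product. All elements and relations below are homogeneous.

\begin{df}
A \emph{null triple} is a triple $(g,a,b)$ of forms of $S$, none of them in $I$, whose degrees add up to $e$ and such that $ga,gb,ab\in I$.
\end{df}

\begin{lemma}\label{sard}
For general $F$, if $(g,a,b)$ is a null triple and $ga=s\cdot F$, then $bs_i\in I$ for $i=1,2,3$.
\end{lemma}

\begin{proof}
There are finitely many choices for the degrees of $g,a,b$. Fix one, and consider the variety of all $(F,g,a,b,s)$ such that $F$ is a regular sequence, $(g,a,b)$ is a null triple for $F$, and $ga=s\cdot F$. Decompose it into finitely many smooth irreducible strata. By generic smoothness, if $F$ is general, then the projection from any stratum to the space of regular sequences is a submersion at each point lying over $F$.

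So at such a point, for every $\dot F\in\bigoplus_i[S]_{p_i}$, there are $\dot g,\dot a,\dot s$ with
$$\dot ga+g\dot a=\dot s\cdot F+s\cdot\dot F.$$
Multiplying by $b$ gives $\sum_ibs_i\dot F_i\in I$. Hence $bs_i\in[A]_{e-p_i}$ is annihilated by $[A]_{p_i}$, and it is zero by Gorenstein duality.
\end{proof}

\begin{lemma}\label{caseb}
Assume \textup{(b)}. For general $F$, let $(g,a,b)$ be a null triple with $\deg g\leq d$. Then either $ga=0$ in $B$, or $g=g_1g_2$ in $S$ with $g_1a\in I$ and $g_2b\in I$.
\end{lemma}

\begin{proof}
We compute in $B$, where $F_3$ is not a zero divisor. By Lemma \ref{sard} there are forms $s,t,\lambda$ with
$$ga=sF_3,\qquad gb=tF_3,\qquad bs=\lambda F_3.$$
If $s=0$ we are done, so assume $s\neq0$. As $\deg b+\deg s=N$, \eqref{domain} gives $bs\neq0$. From $atF_3=gab=bsF_3$ we get $at=\lambda F_3\neq0$. Then $stF_3=gat=g\lambda F_3$, so $st=g\lambda$.

By (b), this last relation has degree
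$$e+\deg g-2p_3\leq p_1+(\sigma-3+d)-(p_3-p_2)<p_1.$$
Since $S$ and $B$ agree in degrees below $p_1$, it holds in $S$. By unique factorization we can write
$$g=g_1g_2,\qquad s=g_2s',\qquad t=g_1t',\qquad \lambda=s't'.$$
Back in $B$, we have $s',t'\neq0$ and
$$t'(g_1a-s'F_3)=at-\lambda F_3=0,\qquad s'(g_2b-t'F_3)=bs-\lambda F_3=0.$$
Both products have degree $N$. By \eqref{domain}, $g_1a=s'F_3$ and $g_2b=t'F_3$.
\end{proof}

In case (c) we need to know that $F$ has no syzygies of low degree on \emph{any} curve cut on $X$ by a form of degree at most $d$.

\begin{lemma}\label{lowsyz}
Assume \textup{(c)}. For general $F$ the following holds for all $1\leq j\leq d$ and all $0\neq g\in[S]_j$. If $z\cdot F\in(g)$ is a relation of degree at most $p_3+\alpha+j$, then $z\in gS^3$.
\end{lemma}

\begin{proof}
Put $\mu=p_1+p_2-p_3$, so that $2\sigma+3d\leq\mu\leq p_1$. For $1\leq j\leq d$ put $\kappa=\alpha+j$ and $i=p_3+\kappa$. Note that $j<\mu$ and $\kappa<\mu$, whence $i\leq N$ and $i<p_1+p_2$. Fix general $F_1,F_2$.

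\emph{Step 1. For general $F_3$ there are no coprime nonzero forms $g\in[S]_j$ and $y\in[S]_\kappa$ with $yF_3\in gB$.}

We may assume $\kappa\geq0$. Fix such a coprime pair. The ring $T=S/(g)$ is the coordinate ring of a complete intersection curve of degree $j\Delta$ with dualizing sheaf $\OO(\kappa)$. By Riemann--Roch,
$$\dim[T]_\kappa=1+\frac{j\Delta\kappa}{2},\qquad \dim[T]_\mu=j\Delta\Big(\mu-\frac\kappa2\Big).$$
The form $g$ is nonzero in $B$ because $j<p_1$. Using \eqref{domain}, then \eqref{CB}, and then $\mu\leq p_1$, we find
$$\dim[B/gB]_i=h_\Gamma(i)-h_\Gamma(i-j)=h_\Gamma(\mu)-h_\Gamma(\mu-j)\geq\dim[T]_\mu-2.$$
Moreover $\dim[B/(g,y)]_i\leq j\kappa\Delta$. Indeed, $S/(g,y)$ is either zero or a one-dimensional Cohen--Macaulay ring of that multiplicity. The forms $F_3$ with $yF_3\in gB$ therefore fill a linear subspace of codimension
$$\dim[B/gB]_i-\dim[B/(g,y)]_i\geq j\Delta\Big(\mu-\frac{3\kappa}{2}\Big)-2.$$

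This subspace depends only on $[g]\in\PP([S]_j)$ and $[y]\in\PP([T]_\kappa)$. A general hyperplane section of $X$ is an integral curve of degree $\Delta$, so $H(k)-H(k-1)\leq k\Delta+1\leq(k+1)\Delta$. Summing gives $H(j)-1\leq j\Delta(j+3)/2$. The pairs $([g],[y])$ thus depend on at most $j\Delta(j+3+\kappa)/2$ parameters. The codimension exceeds this number by at least
$$j\Delta\Big(\mu-2\kappa-\frac{j+3}{2}\Big)-2\ \geq\ j\Delta\cdot\frac{j+9}{2}-2\ >\ 0,$$
where we used $\mu\geq2\sigma+3j$. Hence a general $F_3$ avoids all these subspaces.

\emph{Step 2.} Let $z\cdot F=ga$. After multiplying by a power of a linear form coprime to $g$, we may assume that this relation has degree exactly $i$. Then $\deg z_3=\kappa$.

Suppose $g\nmid z_3$. Write $g=qg'$ and $z_3=qy$ with $g'$ and $y$ coprime. Then $1\leq\deg g'\leq d$ and $\deg y=\alpha+\deg g'$. In $B$ we have $q\neq0$ and $q(yF_3-g'a)=0$. By \eqref{domain}, $yF_3=g'a$ in $B$, which contradicts Step 1.

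So $z_3=gy_3$ for some $y_3$, and $g(a-y_3F_3)=0$ in $B$. By \eqref{domain} again, $a=y_1F_1+y_2F_2+y_3F_3$ for some $y_1,y_2\in S$. Then $(z_1-gy_1)F_1+(z_2-gy_2)F_2=0$ in degree $i<p_1+p_2$. This forces $z_1=gy_1$ and $z_2=gy_2$.
\end{proof}

\begin{lemma}\label{casec}
Assume \textup{(c)}. For general $F$, let $(g,a,b)$ be a null triple with $1\leq\deg g\leq d$. Then $g=g_1g_2$ in $S$ with $g_1a\in I$ and $g_2b\in I$.
\end{lemma}

\begin{proof}
Put $j=\deg g$, and write $ga=s\cdot F$ and $gb=t\cdot F$. By Lemma \ref{sard}, $bs_i=w_i\cdot F$ for some $w_i\in S^3$. Then $(s_it-gw_i)\cdot F=0$. The syzygies of the regular sequence $F$ are Koszul, so
$$s_it-gw_i=\nu_i\times F,\qquad \nu_i=(\nu_{i1},\nu_{i2},\nu_{i3}),\qquad \deg\nu_{il}=\alpha+j+p_l-p_i.$$
Now work in $T=S/(g)$. There we have
$$\Big(\sum_iF_i\nu_i\Big)\times F=(s\cdot F)\,t=0.$$
The ring $T$ is Cohen--Macaulay of dimension $2$, so $IT$ has grade $2$ and the Koszul cohomology $\HH^1(F;T)$ vanishes. This means that $\sum_iF_i\nu_i=\rho F$ for some $\rho\in[T]_{\alpha+j}$.

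For fixed $l$, the equation $\sum_i\nu_{il}F_i-\rho F_l=0$ is a relation over $T$ of degree $\alpha+j+p_l$. By Lemma \ref{lowsyz} its coefficients vanish in $T$. In other words $\nu_i=\rho\,\mathbf e_i$, where $\mathbf e_1,\mathbf e_2,\mathbf e_3$ is the standard basis. Hence $s_it=\rho\,\mathbf e_i\times F$, and the matrix $(s_it_l)$ is alternating over $T$.

It follows that $g$ divides $\big(\sum s_iY_i\big)\big(\sum t_lY_l\big)$ in the factorial ring $S[Y_1,Y_2,Y_3]$. Thus $g=g_1g_2$, where $g_2$ divides every $s_i$ and $g_1$ divides every $t_l$. Dividing $ga=s\cdot F$ by $g_2$ and $gb=t\cdot F$ by $g_1$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{heightn}}

\begin{proof}[Proof of Theorem \ref{heightn}]
By Proposition \ref{middle} and Remark \ref{semi}, it suffices to find one complete intersection with $\cod\C_{A,d,m}\geq\min\{\delta,h_d\}$, and we may assume $e=2m+1+d$.

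\emph{Case} (a). Take $\Gamma$, $N$ and $\gamma_p$ as in \S 2. Here $d_n\geq N+1$ and $e=N+d_n$, so $h_\Gamma(d_n)=h_\Gamma(\lceil e/2\rceil)=|\Gamma|$. Given $c\in(\kk^*)^\Gamma$, choose a form $f_n$ of degree $d_n$ with $f_n(p)=\gamma_p/c_p$ for all $p\in\Gamma$. The nonzero functional $\varphi_c$ vanishes on $[I_\Gamma]_e$ and on $f_n[R]_N$. Hence $A_c=R/(I_\Gamma,f_n)$ is a complete intersection of the required type, and Proposition \ref{points} applies.

\emph{Cases} (b) \emph{and} (c). We use the notation of \S 4.1. For $1\leq j\leq d$ let
$$\mathcal Y_j=\big\{g\in[S]_j\smallsetminus I\ :\ \times g:[A]_m\to[A]_{m+j}\text{ is not injective}\big\}.$$
We prove by induction on $j$ that every component of $\mathcal Y_j$ has codimension at least $\delta=h_{m+1}-h_m+1$ in $[S]_j$. This suffices, since the cone over $\C_{A,d,m}$ is the preimage of $\mathcal Y_d\cup[I]_d$ under the surjection $[R]_d\to[S]_d$.

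Suppose that a component $\mathcal Y$ of $\mathcal Y_j$ has codimension less than $\delta$. Let $g$ be a general point of $\mathcal Y$, and choose $0\neq a\in[A]_m$ with $ga=0$. Put
$$K=\ker\big(\times g:[A]_{e-m-j}\to[A]_{e-m}\big).$$
This is the orthogonal complement of $g[A]_m\subseteq[A]_{m+j}$. Since $m+1\leq m+j\leq e-m-1$, unimodality gives
$$\dim K\geq h_{m+j}-h_m+1\geq\delta.$$

Near $g$, the variety $\mathcal Y$ is smooth and the rank of multiplication on $[A]_m$ is constant. Every tangent vector $\dot g$ to $\mathcal Y$ at $g$ therefore satisfies $\dot ga\in g[A]_m$. Hence $\dot gab=0$ for all $b\in K$. So the linear map
$$K\longrightarrow[S]_j^*,\qquad b\longmapsto\big(\dot g\mapsto\dot gab\in[A]_e\big)$$
takes values in the conormal space of $\mathcal Y$, whose dimension is less than $\delta$. Some $b\neq0$ lies in its kernel, and then $ab=0$ by duality. Lifting $a$ and $b$ to $S$, we obtain a null triple $(g,a,b)$. By Lemmas \ref{caseb} and \ref{casec}, there are two possibilities.

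\emph{First, $g=g_1g_2$ with $g_1a,g_2b\in I$.} Neither factor is constant, because $a,b\notin I$. Also $g_1\notin I$, because $g\notin I$. So $g\in\mathcal Y_k\cdot[S]_{j-k}$ for some $1\leq k<j$. As $S$ is a domain, multiplication $\PP([S]_k)\times\PP([S]_{j-k})\to\PP([S]_j)$ is a finite morphism, which gives $H(k)+H(j-k)-1\leq H(j)$. By induction,
$$\dim\big(\mathcal Y_k\cdot[S]_{j-k}\big)\leq H(k)-\delta+H(j-k)-1\leq H(j)-\delta.$$

\emph{Second, $ga=0$ in $B$.} The form $a$ vanishes on at most $h_\Gamma(m)-1$ points of $\Gamma$, and $g$ vanishes on all the others. From $h_i=h_\Gamma(i)-h_\Gamma(i-p_3)$ we get
$$|\Gamma|-h_\Gamma(m)+1\geq h_\Gamma(m+1)-h_\Gamma(m)+1\geq\delta.$$
Thus $g$ vanishes on at least $\delta$ points of $\Gamma$, but not on all of $\Gamma$, since $g\notin I$. By the UPP, $h_\Gamma(j)>\delta$, and any $\delta$ points of $\Gamma$ impose independent conditions on $[S]_j$. So $g$ lies in one of finitely many subspaces of codimension $\delta$.

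In both cases the general point of $\mathcal Y$ lies in a fixed finite union of sets of codimension at least $\delta$. This contradiction completes the induction.

Finally, suppose that $\sigma\notin\{1,2\}$ and $d_{n-2}\geq3\sigma+4d$. If (b) fails, then $d_n-d_{n-1}<\sigma+d$, and (c) holds.
\end{proof}

\begin{ex}
For type $(2,2,2,p,p,p)$ we have $\sigma=3$ and $H(i)=4i^2+2$ for $i\geq1$. Condition (c) reads $p\geq6+3d$. For $p=13$ and $d=2$ we find $\delta=17$ and $h_2=18$, so the non-Lefschetz quadrics have codimension $17$ in $\PP^{20}$. For $p=10$ and $d=1$ we find $\delta=9>h_1$, so every nonzero linear form is a Lefschetz element, as predicted in \cite{BMMN}.
\end{ex}

\section{First cohomology modules of rank $2$ vector bundles over $\PP^2$}

Let $\E$ be a semistable rank $2$ bundle on $\PP^2$ with $c_1(\E)=0$ and $c_2(\E)=c_2$, and let $M=\HH^1_*(\PP^2,\E)$. By \cite[\S 5.1]{Ma}, the non-Lefschetz locus of conics $\C_{M,2}$ equals $\C_{M,2,-3}$. By Serre duality, it is the locus where
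\begin{equation}\label{surj}
\times g:[M]_{-2}\longrightarrow[M]_0
\end{equation}
is not surjective. Here $\dim[M]_{-2}=c_2$. The space $[M]_0$ has dimension $c_2-2$ if $\E$ is stable. It has dimension $c_2-1$ if $\E$ is strictly semistable (that is, not stable) and nontrivial.

If $[M]_0=0$, the locus is empty. Otherwise its codimension is at most $3$ or $2$, respectively, and Marangone conjectured that equality holds for general $\E$.

\begin{teo}\label{bundles}
If $\E$ is a general stable bundle with $c_1=0$ and $c_2\geq3$, then $\cod\C_{M,2}=3$. If $\E$ is a general strictly semistable bundle with $c_1=0$ and $c_2\geq2$, then $\cod\C_{M,2}=2$.
\end{teo}

\begin{proof}
\emph{Case 1: $\E$ stable.} The moduli space is irreducible \cite{Ba}, so by semicontinuity one example with codimension at least $3$ suffices. We use Hulsbergen bundles, as in \cite{Ba}. Let $Z$ consist of $c_2+1$ general points, and consider the extensions
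$$0\to\OO_{\PP^2}(-1)\to\E\to\II_Z(1)\to0.$$
They are parametrized by
$$\Ext^1(\II_Z(1),\OO_{\PP^2}(-1))\cong\HH^1(\II_Z(-1))^*\cong(\kk^Z)^*.$$
If all coordinates of the class $c=(c_p)$ are nonzero, then $\E$ is locally free. It has the required Chern classes, and it is stable because $Z$ is not contained in a line. The cohomology sequence gives
$$[M]_{-2}=\Big\{v\in\kk^Z:\sum_pc_pv_p=0\Big\},\qquad [M]_0=\kk^Z/V_1,$$
and \eqref{surj} is induced by pointwise multiplication.

Write $v_p=b_p/c_p$ with $b\in V_0^\perp$. Then \eqref{surj} fails to be surjective exactly when some $0\neq a\in V_1^\perp$ satisfies $\sum_pc_p^{-1}g(p)a_pb_p=0$ for all $b\in V_0^\perp$. The spaces $U=V_1^\perp$, $V=V_0^\perp$ and $W=V_2$ are uniform, of dimensions $c_2-2$, $c_2$ and at least $4$. By Lemma \ref{weights}, the codimension is at least $3$ for general $c$.

\emph{Case 2: $\E$ strictly semistable.} A nonzero section gives an exact sequence
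$$0\to\OO_{\PP^2}\to\E\to\II_Z\to0,$$
where $Z$ has length $c_2$. For general $\E$ the scheme $Z$ is reduced. Then $[M]_{-2}=\kk^Z$ and $[M]_0=\kk^Z/V_0$. The map \eqref{surj} fails to be surjective if and only if $g$ vanishes on at least two points of $Z$. So $\C_{M,2}$ is supported on a union of linear spaces of codimension $2$.
\end{proof}

\end{document}
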